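\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Norm of the NSAHO semigroup by Cauchy--Schwarz]{The norm of the non-self-adjoint harmonic oscillator semigroup by the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of J.\ Viola's formula for the norm on $L^2(\R)$ of the non-self-adjoint harmonic oscillator semigroup at complex times. Starting from the eigenfunctions, it uses Gaussian integrals in one variable and a single application of the Cauchy--Schwarz inequality. No symbol calculus, symplectic reduction or diagonalization is involved, and the compact and non-compact cases are treated together. The same inequality gives the norm of the embedding between two Gaussian-weighted spaces of entire functions.
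\end{abstract}

\maketitle

\section{Introduction}

For $|\theta|<\pi/2$, the non-self-adjoint harmonic oscillator, or Davies operator, on $L^2(\R)$ is
\[
	Q_\theta=-e^{-i\theta}\frac{d^2}{dx^2}+e^{i\theta}x^2 .
\]
Background may be found in \cite{Boulton, Viola16} and the works cited there. If $H_k$ denotes the $k$-th Hermite polynomial, the eigenfunction of $Q_\theta$ with eigenvalue $2k+1$ is
\[
	u_k(x)=H_k(e^{i\theta/2}x)\exp\left(-\tfrac12e^{i\theta}x^2\right),\qquad k=0,1,2,\dots.
\]
The span $V$ of the $u_k$ consists of all polynomial multiples of $u_0$. It is dense in $L^2(\R)$, because multiplication by $e^{i(\sin\theta)x^2/2}$ followed by a dilation turns it into the span of the usual Hermite functions.

As in \cite{AlemanViola, Viola16}, for $t\in\C$ we define $e^{-tQ_\theta}$ to be the closure of the operator on $V$ which sends $u_k$ to $e^{-(2k+1)t}u_k$. We are concerned with times in
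\[
	\Omega_\theta=\left\{t\in\C \::\: \Re t>0,\ |\arg\tanh t|\le\frac{\pi}{2}-|\theta|\right\}.
\]
(At the other points of $\{\Re t>0\}$ the operator is unbounded \cite{AlemanViola}, a fact we will not need.) Our goal is a simple and self-contained proof of the following result of Viola \cite[Theorem 1.1]{Viola16}.

\begin{theorem}\label{thm_norm}
Let $|\theta|<\pi/2$ and $t\in\Omega_\theta$, and set $\phi=\arg\tanh t$ and
\[
	A=\frac12|\sinh 2t|^2(\cos2\theta+\cos2\phi).
\]
Then $e^{-tQ_\theta}$ is bounded on $L^2(\R)$, and
\[
	\|e^{-tQ_\theta}\|=\left(\sqrt{1+A}+\sqrt{A}\right)^{-1/2}.
\]
\end{theorem}

The method also applies to the companion problem solved in \cite[Theorem 1.2]{Viola16}. If $\Phi$ is a real-valued quadratic form on $\C\approx\R^2$ with $\partial_{\bar z}\partial_z\Phi>0$, let $H_\Phi$ be the space of entire functions $f$ for which
\[
	\|f\|_\Phi^2=\int_{\C}|f(z)|^2e^{-2\Phi(z)}\,d\Re z\,d\Im z<\infty .
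\]

\begin{theorem}\label{thm_embedding}
Given two such weights $\Phi_1$ and $\Phi_2$, set
\[
	a=\frac{\partial_{\bar z}\partial_z\Phi_2}{\partial_{\bar z}\partial_z\Phi_1},\qquad
	b=\frac{|\partial_z^2(\Phi_2-\Phi_1)|}{\partial_{\bar z}\partial_z\Phi_1}.
\]
The embedding $\iota:H_{\Phi_1}\to H_{\Phi_2}$ is bounded exactly when $a-b\ge1$, and then
\begin{equation}\label{eq_embedding}
	\|\iota\|^2=\frac{2}{\sqrt{(a+1)^2-b^2}+\sqrt{(a-1)^2-b^2}}.
\end{equation}
\end{theorem}

The original proof of theorem \ref{thm_norm} computes the Weyl symbol of $(e^{-tQ_\theta})^*e^{-tQ_\theta}$ as a sharp product, puts its exponent into symplectic normal form, and reads off the norm from the spectrum of a harmonic oscillator. To justify this on all of $\Omega_\theta$, it appeals to the FBI--Bargmann analysis of \cite{AlemanViola}. Later proofs, which extend to any dimension, use the composition law for operators quantizing complex canonical transformations: \cite{Viola24} treats the compact case, and \cite{Viola22} treats the embedding problem, boundary included. Norms of operators with Gaussian kernels or symbols are studied more generally in \cite{Howe, Epperson, Lieb, DK}. Closest to our setting are \cite[Section 3]{DS} and \cite[Appendix]{Horoshko}, where the singular values of square-integrable complex Gaussian kernels on $\R^2$ are computed; the latter obtains the full decomposition in Hermite functions.

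We keep from \cite{Viola16} the ideas of passing to $(e^{-tQ_\theta})^*e^{-tQ_\theta}$ and of testing on Gaussians (for the latter, see also \cite{Lieb}), but we work with kernels and diagonalize nothing. One Gaussian integral shows that, after a unitary multiplication and a dilation, this operator has the kernel
\[
	\pi^{-1/2}e^{-A(x+y)^2-(1+A)(x-y)^2}.
\]
By the parallelogram law, this kernel is the product of two Gaussian factors which are exchanged when $x$ and $y$ are, and the Cauchy--Schwarz inequality then gives the sharp constant. That step is an instance of the classical Schur test \cite[Theorem 5.2]{HalmosSunder} with a Gaussian weight. Mehler's kernel for $Q_\theta$ is also known \cite{Boulton}, as is its derivation from the generating function. The tools are therefore all standard; the point of this note is that they suffice, on all of $\Omega_\theta$ at once.

Section \ref{sec_tools} derives Mehler's kernel and proves the inequality. Section \ref{sec_NSAHO} combines the two to prove theorem \ref{thm_norm}. Section \ref{sec_Fock}, on which nothing else depends, contains the proof of theorem \ref{thm_embedding}.

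\section{Mehler's kernel and an inequality for real Gaussians}\label{sec_tools}

We will use the generating function $\sum_k H_k(x)z^k/k!=e^{2xz-z^2}$ and the formula
\begin{equation}\label{eq_gauss}
	\int_{\R}e^{-py^2/2+wy}\,dy=\left(\frac{2\pi}{p}\right)^{1/2}e^{w^2/(2p)},\qquad \Re p>0,\ w\in\C .
\end{equation}
Fix $|\theta|<\pi/2$ and $t\in\Omega_\theta$, and write
\[
	\omega=e^{i\theta},\qquad \alpha=\omega\coth 2t,\qquad \beta=\frac{\omega}{\sinh 2t},\qquad
	\alpha_1=\Re\alpha,\qquad \beta_1=\Re\beta .
\]
The hypothesis on $t$ and the constant $A$ enter only through the next lemma.

\begin{lemma}\label{lem_A}
We have $\alpha_1>0$ and $\alpha_1^2-\beta_1^2=|\beta|^2A\ge0$.
\end{lemma}

\begin{proof}
Since $\alpha-\beta=\omega\tanh t$ and $\alpha+\beta=\omega\coth t$,
\[
	\alpha_1-\beta_1=|\tanh t|\cos(\theta+\phi),\qquad \alpha_1+\beta_1=|\coth t|\cos(\theta-\phi).
\]
Both cosines are nonnegative because $|\theta|+|\phi|\le\pi/2$. Their sum $2\cos\theta\cos\phi$ is positive because $\Re t>0$ implies $\Re\tanh t>0$. Hence $\alpha_1>0$. Multiplying the two equations gives $\alpha_1^2-\beta_1^2=\frac12(\cos2\theta+\cos2\phi)=|\beta|^2A$.
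\end{proof}

For $u$ in the Schwartz space $\mathcal{S}(\R)$ we may therefore define
\begin{equation}\label{eq_K}
	Ku(x)=\left(\frac{|\beta|}{2\pi}\right)^{1/2}\int_{\R}e^{-\alpha(x^2+y^2)/2+\beta xy}\,u(y)\,dy .
\end{equation}

\begin{proposition}[Mehler's formula]\label{prop_Mehler}
There is a constant $\varepsilon$ with $|\varepsilon|=1$ such that $Ku_k=\varepsilon e^{-(2k+1)t}u_k$ for every $k$.
\end{proposition}

\begin{proof}
Let $q=e^{-2t}$, so that $\alpha+\omega=\beta/q$, $\alpha-\omega=\beta q$ and $2q\omega/\beta=1-q^2$. For $z\in\C$, let
\[
	G_z(x)=e^{-\omega(x^2/2-2zx+z^2)}=\sum_{k=0}^\infty\frac{(e^{i\theta/2}z)^k}{k!}\,u_k(x).
\]
By \eqref{eq_gauss} with $p=\alpha+\omega$, and with $c=(|\beta|q/\beta)^{1/2}$,
\[
	KG_z(x)=c\exp\left(-\frac{\alpha}{2}x^2-\omega z^2+\frac{q}{2\beta}(\beta x+2\omega z)^2\right)=c\,G_{qz}(x).
\]
We differentiate $k$ times at $z=0$, which the Gaussian decay allows us to do under the integral sign, and find $Ku_k=cq^ku_k$. Since $|c|=|e^{-t}|$, we may take $\varepsilon=ce^t$.
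\end{proof}

We turn to the inequality. For $\sigma\ge0$, $\rho>0$ and $v\in L^2(\R)$, let
\[
	\mathcal{B}_{\sigma,\rho}(v)=\frac{1}{\sqrt{\pi}}\iint e^{-\sigma^2(x+y)^2-\rho^2(x-y)^2}\,v(x)\overline{v(y)}\,dx\,dy .
\]

\begin{proposition}\label{prop_CS}
This integral converges absolutely, and
\begin{equation}\label{eq_CS}
	|\mathcal{B}_{\sigma,\rho}(v)|\le\frac{\|v\|^2}{\sigma+\rho}.
\end{equation}
The constant $(\sigma+\rho)^{-1}$ is the supremum of $\mathcal{B}_{\sigma,\rho}(v)/\|v\|^2$ over the Gaussians $v(x)=e^{-2\lambda x^2}$, $\lambda>0$.
\end{proposition}

\begin{proof}
Let
\[
	F(x,y)=\pi^{-1/4}\,e^{-\frac12(\sigma(x+y)-\rho(x-y))^2}\,v(x).
\]
Exchanging $x$ and $y$ reverses the sign in front of $\rho$, so the identity $\frac12(X-Y)^2+\frac12(X+Y)^2=X^2+Y^2$ gives
\[
	\mathcal{B}_{\sigma,\rho}(v)=\iint F(x,y)\overline{F(y,x)}\,dx\,dy .
\]
The coefficient of $y$ in $\sigma(x+y)-\rho(x-y)$ is $\sigma+\rho$, so integrating first in $y$ gives
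\[
	\iint|F(x,y)|^2\,dx\,dy=\frac{\|v\|^2}{\sigma+\rho}.
\]
Absolute convergence and \eqref{eq_CS} now follow from the Cauchy--Schwarz inequality.

If $v(x)=e^{-2\lambda x^2}$, then $v(x)v(y)=e^{-\lambda(x+y)^2-\lambda(x-y)^2}$. Integrating in the variables $x\pm y$,
\[
	\mathcal{B}_{\sigma,\rho}(v)=\frac{\sqrt\pi}{2\sqrt{(\sigma^2+\lambda)(\rho^2+\lambda)}},\qquad
	\|v\|^2=\frac{\sqrt\pi}{2\sqrt\lambda}.
\]
The quotient is $(\sigma^2+\rho^2+\lambda+\sigma^2\rho^2/\lambda)^{-1/2}$, which tends to $(\sigma+\rho)^{-1}$ as $\lambda$ decreases to $\sigma\rho$.
\end{proof}

\section{The norm of the semigroup}\label{sec_NSAHO}

It remains to recognize $\|e^{-tQ_\theta}u\|^2$ as one of the forms $\mathcal{B}_{\sigma,\rho}$.

\begin{theorem}\label{thm_form}
Under the hypotheses of theorem \ref{thm_norm}, the operator $e^{-tQ_\theta}$ is bounded, and there are $r>0$ and $\kappa\in\R$ such that, for all $u\in L^2(\R)$,
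\begin{equation}\label{eq_form}
	\|e^{-tQ_\theta}u\|^2=\sqrt{r}\;\mathcal{B}_{\sqrt{rA},\,\sqrt{r(1+A)}}\bigl(e^{-i\kappa x^2}u\bigr).
\end{equation}
\end{theorem}

Theorem \ref{thm_norm} follows at once: multiplication by $e^{-i\kappa x^2}$ is unitary, so proposition \ref{prop_CS} gives
\[
	\|e^{-tQ_\theta}\|^2=\frac{\sqrt r}{\sqrt{rA}+\sqrt{r(1+A)}}=\frac{1}{\sqrt{1+A}+\sqrt A}.
\]

\begin{proof}[Proof of theorem \ref{thm_form}]
Let $u\in\mathcal{S}(\R)$. We expand $|Ku(s)|^2$ using \eqref{eq_K} and integrate in $s$ using \eqref{eq_gauss}:
\begin{align*}
	\|Ku\|^2&=\frac{|\beta|}{2\pi}\iiint e^{-\alpha_1s^2+(\beta x+\bar\beta y)s-(\alpha x^2+\bar\alpha y^2)/2}\,u(x)\overline{u(y)}\,ds\,dx\,dy\\
	&=\frac{|\beta|}{2\sqrt{\pi\alpha_1}}\iint\exp\left(\frac{(\beta x+\bar\beta y)^2}{4\alpha_1}-\frac{\alpha x^2+\bar\alpha y^2}{2}\right)u(x)\overline{u(y)}\,dx\,dy .
\end{align*}
Fubini's theorem applies. Indeed, taking absolute values in the triple integral replaces $\alpha,\beta$ by $\alpha_1,\beta_1$ in the exponents, and the exponent in the second line is then at most zero because $\beta_1^2\le\alpha_1^2$.

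With
\[
	r=\frac{|\beta|^2}{4\alpha_1},\qquad \mu=\frac{\alpha}{2}-\frac{\beta^2}{4\alpha_1},\qquad \kappa=\Im\mu,
\]
the factor in front of the double integral is $\sqrt{r/\pi}$ and the exponent is $-\mu x^2-\bar\mu y^2+2rxy$. From $\Re(\beta^2)=2\beta_1^2-|\beta|^2$ and lemma \ref{lem_A},
\[
	\Re\mu=\frac{2(\alpha_1^2-\beta_1^2)+|\beta|^2}{4\alpha_1}=r(1+2A).
\]
The exponent therefore equals
\[
	-rA(x+y)^2-r(1+A)(x-y)^2-i\kappa x^2+i\kappa y^2,
\]
which says that $\|Ku\|^2$ is the right-hand side of \eqref{eq_form}.

By \eqref{eq_CS}, $K$ extends to a bounded operator on $L^2(\R)$, for which this identity persists by continuity. By proposition \ref{prop_Mehler}, $\varepsilon^{-1}K$ agrees with $e^{-tQ_\theta}$ on the dense subspace $V$. It is thus the closure defining $e^{-tQ_\theta}$, and \eqref{eq_form} follows.
\end{proof}

\begin{remark}
The proof identifies the extremal functions. In the notation of proposition \ref{prop_CS},
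\[
	\frac{\|v\|^2}{\sigma+\rho}-\mathcal{B}_{\sigma,\rho}(v)=\frac12\iint|F(x,y)-F(y,x)|^2\,dx\,dy,
\]
and $F(x,y)$ is $e^{2\sigma\rho x^2}v(x)$ times a positive symmetric function of $(x,y)$. The right-hand side therefore vanishes exactly when $e^{2\sigma\rho x^2}v(x)$ is constant. If $A>0$, the norm of $e^{-tQ_\theta}$ is attained precisely on the multiples of $\exp\bigl((i\kappa-2r\sqrt{A(1+A)})x^2\bigr)$. If $A=0$, it is not attained.
\end{remark}

\begin{remark}
The unitary reduction in \cite[Theorem 3.1]{Viola16} can also be read from \eqref{eq_form}. Up to conjugation by $e^{i\kappa x^2}$, the operator $(e^{-tQ_\theta})^*e^{-tQ_\theta}$ has the kernel
\[
	\sqrt{r/\pi}\,\exp\bigl(-r(1+2A)(x^2+y^2)+2rxy\bigr),
\]
and a unitary dilation gives $r$ any positive value we like. If $A>0$, define $\tau>0$ by $\sinh\tau=\sqrt A$ and take $2r=1/\sinh2\tau$. This is the kernel \eqref{eq_K} of $e^{-\tau Q_0}$, so the singular values of $e^{-tQ_\theta}$ are $(\sqrt{1+A}+\sqrt A)^{-k-1/2}$ for $k\ge0$. If $A=0$, take $r=1/8$. The operator is then a convolution, which the Fourier transform turns into multiplication by $e^{-2\xi^2}$.
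\end{remark}

\section{Embeddings of Gaussian-weighted spaces}\label{sec_Fock}

Here we need one more classical fact \cite{Bargmann}: the Bargmann transform
\[
	\mathcal{T}u(z)=\pi^{-3/4}\int_{\R}e^{-z^2/2+\sqrt2zx-x^2/2}\,u(x)\,dx
\]
is unitary from $L^2(\R)$ onto $H_{|z|^2/2}$.

\begin{proof}[Proof of theorem \ref{thm_embedding}]
We first normalize the weights, in the same way as \cite{Viola16}. Write $\Phi_j(z)=a_j|z|^2+\Re(b_jz^2)$, so that $a=a_2/a_1$ and $b=|b_1-b_2|/a_1$. Choose $\nu\in\C$ with $2a_1|\nu|^2=1$ and $2(b_1-b_2)\nu^2=b$. The substitution $f(z)=e^{b_1z^2}g(z/\nu)$ reduces the problem to
\[
	2\Phi_1(z)=|z|^2,\qquad 2\Phi_2(z)=a|z|^2-b\Re(z^2).
\]
If $a-b<1$, pick $\delta\in[0,1)$ with $b+\delta\ge a$; then $e^{\delta z^2/2}$ lies in $H_{\Phi_1}$ but not in $H_{\Phi_2}$. If $(a,b)=(1,0)$, the two spaces coincide and \eqref{eq_embedding} is clear. In the remaining cases,
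\[
	c_1=a-b+1\ge2,\qquad c_2=a+b-1>0 .
\]

For $u\in\mathcal{S}(\R)$, we write $z=\xi+i\eta$ and integrate in $\xi$ and $\eta$ using \eqref{eq_gauss}. This gives
\begin{align*}
	\|\mathcal{T}u\|_{\Phi_2}^2
	&=\pi^{-3/2}\int_{\R^4} e^{-c_1\xi^2+\sqrt2\xi(x+y)-c_2\eta^2+i\sqrt2\eta(x-y)}\\
	&\qquad\qquad\qquad\times e^{-(x^2+y^2)/2}\,u(x)\overline{u(y)}\,d\xi\,d\eta\,dx\,dy\\
	&=(c_1c_2)^{-1/2}\,\mathcal{B}_{\sigma,\rho}(u),\qquad
	\sigma^2=\frac{c_1-2}{4c_1},\quad \rho^2=\frac{c_2+2}{4c_2},
\end{align*}
where the integral converges absolutely because $c_1\ge2$. Convergence in $L^2(\R)$ implies pointwise convergence of Bargmann transforms, so by Fatou's lemma the resulting upper bound from \eqref{eq_CS} extends to all $u\in L^2(\R)$. Proposition \ref{prop_CS} therefore gives
\[
	\|\iota\|^2=\frac{1}{\sqrt{c_1c_2}\,(\sigma+\rho)}=\frac{2}{\sqrt{(c_1-2)c_2}+\sqrt{c_1(c_2+2)}},
\]
which is \eqref{eq_embedding}.
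\end{proof}

\begin{remark}
Formula \eqref{eq_embedding} contains the three cases listed in \cite[Theorem 1.2]{Viola16}. It gives $\|\iota\|=a^{-1/2}$ when $b=0$, and $\|\iota\|=a^{-1/4}$ when $a-b=1$. Otherwise, let $\gamma$ be the root in $(-1,0)$ of $b\gamma^2+(a^2-b^2-1)\gamma+b=0$, the other root being $1/\gamma$. Then
\[
	\frac{a^2-(b-\gamma)^2}{1-\gamma^2}=1-\frac{b}{\gamma}
	=\frac{1+a^2-b^2+\sqrt{(1+a^2-b^2)^2-4a^2}}{2}=\|\iota\|^{-4}.
\]
\end{remark}

\end{document}
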